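# A Short Derivation of Linear Spectral Estimators

Claude

*Autonomous unpublished manuscript*

## Abstract

A linear spectral estimator (LSPE) recovers a vector from nonlinear measurements by forming the best affine estimate of its outer product and extracting a leading eigenvector. Ghods, Lan, Goldstein, and Studer derived this estimator by matrix differentiation and a Kronecker-structured linear system. We prove their main theorem, in full generality, by observing that its statement already contains a pair of dual bases. A single identity then gives optimality, uniqueness, and the exact mean-squared error. The proof is much shorter than the original. It is, however, a form of the classical orthogonality principle, and over the leanest proof of that kind it saves only bookkeeping. We also replace the long derivations of the three closed-form LSPEs for phase retrieval by one conditioning argument.

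## 1. Introduction

The task behind phase retrieval is to estimate a signal $\mathbf x\in\mathcal H^N$, where $\mathcal H$ is $\mathbb R$ or $\mathbb C$, from observations

$$
\mathbf y=f(\mathbf A\mathbf x+\mathbf e^z)+\mathbf e^y\in\mathbb R^M. \tag{1}
$$

The matrix $\mathbf A\in\mathcal H^{M\times N}$ is deterministic and has rows $\mathbf a_m^H$. The function $f$ acts on each entry, and the standard example is $f(z)=|z|^2$. The signal $\mathbf x$ and the noise vectors $\mathbf e^z\in\mathcal H^M$ and $\mathbf e^y\in\mathbb R^M$ are random.

### 1.1. Spectral Initializers

Iterative solvers for (1) are often started at a leading eigenvector of

$$
\mathbf D_\beta=\beta\sum_{m=1}^M\mathcal T(y_m)\,\mathbf a_m\mathbf a_m^H, \tag{2}
$$

where $\beta>0$ and $\mathcal T:\mathbb R\to\mathbb R$ is a preprocessing function (Netrapalli et al., 2013). The design of such initializers has been studied for large Gaussian matrices (Luo et al., 2018) and for orthogonally invariant matrices (Zhang et al., 2026). For a fixed matrix $\mathbf A$, Ghods et al. (2018a) introduced the LSPE, which replaces (2) by the best estimate of $\mathbf x\mathbf x^H$ that is affine in $\mathcal T(\mathbf y)$. Their main theorem identifies this estimate.

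### 1.2. Linear Estimation

The LSPE matrix is a linear minimum mean-squared error (MSE) estimate, as is the earlier PhaseLin estimate of $\mathbf x$ itself (Ghods et al., 2018b). Such estimates are classically derived by differentiation, by completing a square, or by the orthogonality principle (Kay, 1993, Ch. 12; Chugg, 1995; Kailath et al., 2000, Ch. 3). The last of these is the closest precedent for our proof.

Our ingredients are also known. Dual bases are standard in frame theory (Christensen, 2003). Exchanging a least-squares target for one with the same cross-moments underlies the regression CEF theorem (Angrist & Pischke, 2009, Sec. 3.1). The conditioning argument of Section 3 is a second-order version of a standard proof of Bussgang's theorem (Bussgang, 1952; Demir & Björnson, 2020). The resulting rank-one structure is familiar from principal Hessian directions (Li, 1992).

### 1.3. Contributions

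We give a self-contained proof of Theorem 1 of Ghods et al. (2018a). We expand the competing estimators in one basis and the LSPE in the dual basis, after which the covariance matrix plays no further role. Their error formula (Theorem 2) follows by one substitution. We then obtain their real, complex, and exponentially preprocessed estimators from a common lemma. Section 4 states what is gained over each earlier proof.

### 1.4. Notation

Vectors and matrices are set in bold. The superscripts $T$, $H$, and $*$ denote transpose, conjugate transpose, and entrywise conjugate, and $\odot$ is the entrywise product. We use the real inner product $\langle\mathbf P,\mathbf Q\rangle=\Re\operatorname{tr}(\mathbf P^H\mathbf Q)$, whose norm is the Frobenius norm $\|\cdot\|_F$. For a real random variable $g$ and a random matrix $\mathbf Z$, we write $\operatorname{Cov}(g,\mathbf Z)=\mathbb E[(g-\mathbb E[g])\mathbf Z]$.

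## 2. Linear Spectral Estimators

We first fix the optimization problem, and then state its solution and its error.

### 2.1. Spectral Estimation

Let $\mathbf X=\mathbf x\mathbf x^H$. A random matrix $\mathbf W$ is *affine* if

$$
\mathbf W=\mathbf W_0+\sum_{m=1}^M\mathcal T(y_m)\mathbf W_m
$$

for deterministic $\mathbf W_0,\dots,\mathbf W_M\in\mathcal H^{N\times N}$. Its *spectral MSE* is

$$
\text{S-MSE}(\mathbf W)=\mathbb E\big[\|\mathbf W-\mathbf X\|_F^2\big].
$$

We assume that $\mathcal T(\mathbf y)$ and $\mathbf X$ have finite second moments. Both conditions are implicit in the original problem. The first makes the covariance of $\mathcal T(\mathbf y)$ exist, and without the second every affine matrix has infinite S-MSE. No independence or Gaussianity is assumed in this section.

The *scaled leading eigenvector* of a Hermitian matrix is $\sqrt{\max(\lambda_1,0)}\,\mathbf u_1$. Here $\lambda_1$ is the largest eigenvalue, by value rather than magnitude, and $\mathbf u_1$ is an associated unit eigenvector.

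### 2.2. The Optimal Estimator

The main theorem follows, supplemented by the identity (4). It is proved in Appendix A.

**Theorem 1 (Linear Spectral Estimator).** *Let $\mathbf s=\mathcal T(\mathbf y)-\mathbb E[\mathcal T(\mathbf y)]$, and suppose that $\mathbf T=\mathbb E[\mathbf s\mathbf s^T]$ is invertible. Put*

$$
\mathbf t=\mathbf T^{-1}\mathbf s,\qquad \mathbf K_{\mathbf x}=\mathbb E[\mathbf X],\qquad \mathbf V_m=\mathbb E[s_m(\mathbf X-\mathbf K_{\mathbf x})].
$$

*Then*

$$
\mathbf D_{\mathbf y}=\mathbf K_{\mathbf x}+\sum_{m=1}^M t_m\mathbf V_m \tag{3}
$$

*is affine, and every affine $\mathbf W$ satisfies*

$$
\text{S-MSE}(\mathbf W)=\text{S-MSE}(\mathbf D_{\mathbf y})+\mathbb E\big[\|\mathbf W-\mathbf D_{\mathbf y}\|_F^2\big]. \tag{4}
$$

*Thus $\mathbf D_{\mathbf y}$ minimizes the S-MSE among affine matrices, uniquely up to almost-sure equality. Its scaled leading eigenvector $\hat{\mathbf x}$, the linear spectral estimate, minimizes $\|\mathbf D_{\mathbf y}-\tilde{\mathbf x}\tilde{\mathbf x}^H\|_F$ over $\tilde{\mathbf x}\in\mathcal H^N$.*

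Since the initializer (2) is affine, (4) shows that its S-MSE exceeds that of the LSPE by exactly $\mathbb E[\|\mathbf D_\beta-\mathbf D_{\mathbf y}\|_F^2]$.

**Remark 1.** If $\mathbf T$ is singular, keep a maximal linearly independent subfamily of the random variables $s_m$. The affine matrices stay the same up to almost-sure equality, and Theorem 1 applies to the subfamily.

### 2.3. Estimation Error Analysis

Choosing $\mathbf W=\mathbf K_{\mathbf x}$ in (4) gives the minimum value; see Appendix B.

**Theorem 2 (S-MSE of the LSPE).** *In the setting of Theorem 1,*

$$
\text{S-MSE}(\mathbf D_{\mathbf y})=\mathbb E\big[\|\mathbf X-\mathbf K_{\mathbf x}\|_F^2\big]-\sum_{m,m'=1}^M[\mathbf T^{-1}]_{m,m'}\operatorname{tr}(\mathbf V_m^H\mathbf V_{m'}).
$$

This value also controls the error of $\hat{\mathbf x}$. For completeness, Appendix C repeats the short argument of Ghods et al. (2018a).

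**Corollary 1 (LSPE Estimation Error).** *In the setting of Theorem 1,*

$$
\mathbb E\big[\|\hat{\mathbf x}\hat{\mathbf x}^H-\mathbf X\|_F^2\big]\le4\,\text{S-MSE}(\mathbf D_{\mathbf y}).
$$

## 3. LSPEs for Phase Retrieval Problems

Evaluating (3) requires $\mathbb E[\mathcal T(\mathbf y)]$, $\mathbf T$, and $\mathbf V_m$. We now compute these for the Gaussian models of Ghods et al. (2018a). The results of Section 2 do not depend on this section.

**Assumptions 1.** The vectors $\mathbf x$, $\mathbf e^z$, and $\mathbf e^y$ are independent and Gaussian, with covariances $\sigma_x^2\mathbf I_N$, $\mathbf C_{\mathbf e^z}$, and $\mathbf C_{\mathbf e^y}$. The first two have zero mean and are circularly symmetric if $\mathcal H=\mathbb C$. The third has mean $\bar{\mathbf e}^y$. The nonlinearity is $f(z)=|z|^2$.

The vector $\mathbf z=\mathbf A\mathbf x+\mathbf e^z$ then has covariance $\mathbf C_{\mathbf z}=\sigma_x^2\mathbf A\mathbf A^H+\mathbf C_{\mathbf e^z}$. We write $c_m=[\mathbf C_{\mathbf z}]_{m,m}$. The following lemma, proved in Appendix D, reduces each $\mathbf V_m$ to a scalar covariance.

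**Lemma 1 (Gaussian Cross-Covariance).** *Let the vector $\mathbf v$ and the scalar $z$ be zero-mean and jointly Gaussian, and jointly circularly symmetric in the complex case. Suppose that $c=\mathbb E[|z|^2]>0$, and put $\mathbf b=\mathbb E[\mathbf vz^*]$. If $e$ is independent of $(\mathbf v,z)$ and $g=g(z,e)$ is real and square-integrable, then*

$$
\operatorname{Cov}(g,\mathbf v\mathbf v^H)=c^{-2}\operatorname{Cov}(g,|z|^2)\,\mathbf b\mathbf b^H.
$$

Both estimators below are derived in Appendix E.

### 3.1. Phase Retrieval without Preprocessing

The real and complex cases differ only in a constant. Let $\kappa=2$ for $\mathcal H=\mathbb R$ and $\kappa=1$ for $\mathcal H=\mathbb C$.

**Estimator 1 (LSPE-$\mathbb R$ and LSPE-$\mathbb C$).** *Under Assumptions 1 with $\mathcal T(y)=y$,*

$$
\mathbb E[y_m]=c_m+\bar e^y_m,\qquad
\mathbf T=\kappa\,\mathbf C_{\mathbf z}\odot\mathbf C_{\mathbf z}^*+\mathbf C_{\mathbf e^y},\qquad
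\mathbf V_m=\kappa\sigma_x^4\,\mathbf a_m\mathbf a_m^H.
$$

### 3.2. Phase Retrieval with Exponential Preprocessing

For $\gamma>0$, let $q_m=1+\gamma c_m$ and $p_m=\exp\big(-\gamma\bar e_m^y+\tfrac12\gamma^2[\mathbf C_{\mathbf e^y}]_{m,m}\big)$.

**Estimator 2 (LSPE-Exp).** *Under Assumptions 1 with $\mathcal H=\mathbb C$ and $\mathcal T(y)=\exp(-\gamma y)$,*

$$
\mathbb E[\mathcal T(y_m)]=\frac{p_m}{q_m},\qquad
\mathbf V_m=-\frac{\gamma\sigma_x^4p_m}{q_m^2}\,\mathbf a_m\mathbf a_m^H,
$$

$$
T_{m,m'}=p_mp_{m'}\left(\frac{\exp(\gamma^2[\mathbf C_{\mathbf e^y}]_{m,m'})}{q_mq_{m'}-\gamma^2|[\mathbf C_{\mathbf z}]_{m,m'}|^2}-\frac1{q_mq_{m'}}\right).
$$

## 4. Comparison with Existing Proofs

**The original proof.** Ghods et al. (2018a, Apps. A and B) differentiate with respect to the offset matrix and then with respect to the remaining matrices. They stack the resulting conditions into a block system, invert a Kronecker product, and substitute back. The error formula takes a separate four-term expansion. None of these steps is needed here.

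Their closed forms (Apps. F–H) rest on folded-normal moments, entrywise fourth-moment sums, a Gaussian integral over $\mathbb C^{N+1}$, and the matrix determinant and inversion lemmas. Lemma 1, scalar moments, and one $2\times2$ determinant replace all of these.

**Completing the square.** Applied to this problem, the textbook proof vectorizes $\mathbf X$, optimizes the offset, and rearranges a trace into a quadratic form weighted by $\mathbf T$. It then appeals to positive definiteness. Our proof needs no vectorization or weighted form, and the offset is just the term $m=0$.

**The orthogonality principle.** The shortest earlier argument we know checks that the residual is orthogonal to the observations and applies Pythagoras' theorem. Equation (6) below expresses that same orthogonality. The dual bases let one read it off without forming the coefficients $\mathbf W_m$, but this is an economy of presentation. We do not claim a proof that is conceptually simpler than this classical one.

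## 5. Conclusions

The main theorem on LSPEs follows from the duality between the centered measurements $s_m$ and the weights $t_m$. Because of this duality, replacing the target $\mathbf x\mathbf x^H$ by $\mathbf D_{\mathbf y}$ changes the error of every affine estimator by the same constant. Optimality, uniqueness, and the error formula are immediate consequences.

For Gaussian signals, Lemma 1 shows that $\mathbf V_m$ is a multiple of $\mathbf a_m\mathbf a_m^H$ for every admissible preprocessing function. Further LSPEs therefore require only scalar expectations involving one or two measurements at a time.

## A. Proof of Theorem 1

**Optimal Matrix.** Put $s_0=t_0=1$ and $\mathbf V_0=\mathbf K_{\mathbf x}$. The vectors $\mathbf s$ and $\mathbf t$ have zero mean, and $\mathbb E[\mathbf t\mathbf s^T]=\mathbf T^{-1}\mathbf T=\mathbf I_M$. Hence

$$
\mathbb E[s_kt_m]=\delta_{k,m}\quad\text{and}\quad\mathbb E[s_k\mathbf X]=\mathbf V_k\qquad(0\le k,m\le M). \tag{5}
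$$

The affine matrices are the sums $\mathbf W=\sum_{k=0}^Ms_k\mathbf B_k$ with deterministic $\mathbf B_k$. The matrix $\mathbf D_{\mathbf y}=\sum_{m=0}^Mt_m\mathbf V_m$ is one of them, since $\mathbf t$ is linear in $\mathbf s$. The two halves of (5) give

$$
\mathbb E[\langle\mathbf W,\mathbf D_{\mathbf y}\rangle]=\sum_{k=0}^M\langle\mathbf B_k,\mathbf V_k\rangle=\mathbb E[\langle\mathbf W,\mathbf X\rangle]. \tag{6}
$$

So, on expanding the squares in

$$
\mathbb E\big[\|\mathbf W-\mathbf X\|_F^2\big]-\mathbb E\big[\|\mathbf W-\mathbf D_{\mathbf y}\|_F^2\big],
$$

all terms containing $\mathbf W$ cancel. The difference therefore equals its value at $\mathbf W=\mathbf D_{\mathbf y}$, which is (4).

**Leading Eigenvector.** The matrix $\mathbf D_{\mathbf y}$ is a real combination of Hermitian matrices, so it is Hermitian. For $r\ge0$ and a unit vector $\mathbf u$,

$$
\|\mathbf D_{\mathbf y}-r\mathbf u\mathbf u^H\|_F^2=\|\mathbf D_{\mathbf y}\|_F^2-2r\,\mathbf u^H\mathbf D_{\mathbf y}\mathbf u+r^2.
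$$

Since $\mathbf u^H\mathbf D_{\mathbf y}\mathbf u\le\lambda_1$, this is smallest at $\mathbf u=\mathbf u_1$ and $r=\max(\lambda_1,0)$. ∎

## B. Proof of Theorem 2

With $\mathbf W=\mathbf K_{\mathbf x}$, identity (4) reads

$$
\mathbb E\big[\|\mathbf X-\mathbf K_{\mathbf x}\|_F^2\big]=\text{S-MSE}(\mathbf D_{\mathbf y})+\sum_{m,m'=1}^M\mathbb E[t_mt_{m'}]\operatorname{tr}(\mathbf V_m^H\mathbf V_{m'}),
$$

and $\mathbb E[\mathbf t\mathbf t^T]=\mathbf T^{-1}\mathbf T\mathbf T^{-1}=\mathbf T^{-1}$. ∎

## C. Proof of Corollary 1

By the last statement of Theorem 1, $\hat{\mathbf x}\hat{\mathbf x}^H$ is at least as close to $\mathbf D_{\mathbf y}$ as $\mathbf X$ is. The triangle inequality gives $\|\hat{\mathbf x}\hat{\mathbf x}^H-\mathbf X\|_F\le2\|\mathbf D_{\mathbf y}-\mathbf X\|_F$. Square and take expectations. ∎

## D. Proof of Lemma 1

The zero-mean vector $\mathbf w=\mathbf v-\mathbf bz/c$ satisfies $\mathbb E[\mathbf wz^*]=\mathbf 0$. By joint Gaussianity, with circular symmetry in the complex case, it is independent of $z$. As $e$ is independent of $(\mathbf w,z)$, the vector $\mathbf w$ is independent of $(z,e)$. Therefore

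$$
\mathbb E[\mathbf v\mathbf v^H\mid z,e]=c^{-2}|z|^2\,\mathbf b\mathbf b^H+\mathbb E[\mathbf w\mathbf w^H].
$$

Multiply by $g-\mathbb E[g]$ and take expectations. ∎

## E. Derivation of Estimators 1 and 2

If $c_m=0$, then $z_m=0$ almost surely. In that case $\sigma_x^2\mathbf a_m$, $\mathbf V_m$, and the $m$th row of $\mathbf C_{\mathbf z}$ all vanish, in agreement with the stated formulas. We may thus assume $c_m>0$ whenever we use Lemma 1.

Apply the lemma with $\mathbf v=\mathbf x$, $z=z_m$, $e=e^y_m$, and $g=\mathcal T(y_m)$. Here $\mathbf b=\sigma_x^2\mathbf a_m$, so

$$
\mathbf V_m=\sigma_x^4c_m^{-2}\operatorname{Cov}\big(\mathcal T(y_m),|z_m|^2\big)\,\mathbf a_m\mathbf a_m^H. \tag{7}
$$

**No Preprocessing.** The variable $|z_m|^2$ has mean $c_m$ and variance $\kappa c_m^2$, and it is independent of $\mathbf e^y$. This gives $\mathbb E[y_m]$ and, by (7), $\mathbf V_m$. Lemma 1 with $\mathbf v=z_{m'}$, $z=z_m$, and $g=|z_m|^2$ gives

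$$
\operatorname{Cov}(|z_m|^2,|z_{m'}|^2)=\kappa\,|[\mathbf C_{\mathbf z}]_{m,m'}|^2.
$$

Adding the covariance of $\mathbf e^y$ yields $\mathbf T$.

**Exponential Preprocessing.** Now $r=|z_m|^2$ is exponentially distributed with mean $c_m$, and $e^y_m$ is Gaussian. Hence

$$
\mathbb E[\exp(-\gamma r)]=\frac1{q_m},\qquad
\mathbb E[r\exp(-\gamma r)]=\frac{c_m}{q_m^2},\qquad
\mathbb E[\exp(-\gamma e^y_m)]=p_m.
$$

By independence, $\mathbb E[\mathcal T(y_m)]=p_m/q_m$ and

$$
\operatorname{Cov}(\mathcal T(y_m),r)=p_m\Big(\frac{c_m}{q_m^2}-\frac{c_m}{q_m}\Big)=-\frac{\gamma p_mc_m^2}{q_m^2}.
$$

Inserting this into (7) gives $\mathbf V_m$.

For $\mathbf T$, let $\boldsymbol\Sigma$ be the $2\times2$ covariance matrix of $(z_m,z_{m'})$, where $m=m'$ is allowed. Diagonalizing $\boldsymbol\Sigma$ unitarily writes $|z_m|^2+|z_{m'}|^2$ as a sum of two independent exponential variables. Their means are the eigenvalues of $\boldsymbol\Sigma$, with a zero eigenvalue contributing zero. Thus

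$$
\mathbb E\big[\exp(-\gamma|z_m|^2-\gamma|z_{m'}|^2)\big]=\frac1{\det(\mathbf I_2+\gamma\boldsymbol\Sigma)}=\frac1{q_mq_{m'}-\gamma^2|[\mathbf C_{\mathbf z}]_{m,m'}|^2}.
$$

The independent Gaussian variable $e^y_m+e^y_{m'}$ contributes the factor $p_mp_{m'}\exp(\gamma^2[\mathbf C_{\mathbf e^y}]_{m,m'})$ to $\mathbb E[\mathcal T(y_m)\mathcal T(y_{m'})]$. Subtracting the product of the means gives $T_{m,m'}$. ∎
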